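# Order isomorphisms of the effect algebras of arbitrary unital C\*-algebras and JB-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Šemrl described the order automorphisms of the effect algebra of a real or complex Hilbert space by one linear fractional formula. We extend this to every unital JB-algebra with no nonzero associative ideal, and so to every unital C\*-algebra with no nonzero commutative ideal. Each order isomorphism of effect algebras is a Jordan isomorphism followed by an explicit linear fractional map. The hypothesis on ideals is necessary. Without that hypothesis, the partially ordered set of effects still determines the algebra up to Jordan isomorphism.

## 1. Introduction

An *order isomorphism* is a bijection $\phi$ with $x\le y\iff\phi(x)\le\phi(y)$. No continuity or algebraic property is assumed.

Let $H$ be a real or complex Hilbert space with $\dim H\ge2$. Šemrl [Š] proved that the order automorphisms of the operator interval $[0,1]$ are exactly the maps
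$$x\mapsto T\big(x(T^*T-1)+1\big)^{-1}xT^*, \tag{1.1}$$
where $T$ is a bounded invertible linear or conjugate-linear operator. The complex case is due to Mori and Šemrl [MŠ].

### Previous results

The strongest results I know for other algebras are the following.

* Mori [M] described the order isomorphisms between effect algebras of von Neumann algebras with no abelian summand.
* Roelands and Wortel [RW] did so for atomic JBW-algebras.
* El Khatiri [E] proved that, for AW\*-algebras with no abelian summand, an order isomorphism of effect algebras fixing $\frac12$ extends to a Jordan isomorphism. The same paper gives a full description for finite AW\*-algebras. For general unital C\*-algebras it describes the order isomorphisms between the *entire self-adjoint parts*. It also reviews work on the effect algebras of algebras of continuous scalar or operator-valued functions.
* Van Imhoff and Roelands [IR] described the order isomorphisms between the cones of atomic JBW-algebras. They asked for which JB-algebras all order isomorphisms of the cone are linear. For C\*-algebras, linearity is known when the map is assumed positively homogeneous; see Hatori and Oi [HO]. Molnár and Zhang [MZ] have announced a version of Kadison's theorem on self-adjoint parts without additivity.

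The results on effect algebras in [Š, M, RW, E] rely on an abundance of projections. A general C\*-algebra may have none except $0$ and $1$.

### New results

Throughout, $A$ and $B$ are unital JB-algebras. The main example is the self-adjoint part of a unital real or complex C\*-algebra, with $x\circ y=\frac12(xy+yx)$. Put $L_xy=x\circ y$ and $U_x=2L_x^2-L_{x^2}$. For operators, $U_xy=xyx$. An expression $U_x(\cdots)^{-1}$ means $U_x$ applied to the inverse.

Let $A_+$ be the positive cone and $A_+^\circ$ its set of invertible elements. Put
$$E(A)=[0,1],\qquad E^\circ(A)=\{x: x,\,1-x\in A_+^\circ\}.$$
Every $A$ has a largest associative ideal $I_A$ (Lemma 2.3). For a complex C\*-algebra, $I_A=0$ means that there is no nonzero commutative closed two-sided ideal.

For $b\in E(B)$ and $x\in E^\circ(B)$ define
$$\Phi_b(x)=U_{b^{1/2}}\Big(b+U_{(1-b)^{1/2}}(x^{-1}-1)\Big)^{-1}.$$
The inverse exists even when $b$ and $1-b$ are not invertible: if $x^{-1}-1\ge\delta$ with $0<\delta\le1$, then the bracket is at least $\delta$.

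**Theorem A.** *Suppose $I_A=0$. Let $\phi:E(A)\to E(B)$ be an order isomorphism and let $b=\phi(\frac12)$. There is a unique Jordan isomorphism $J:A\to B$ such that*
$$\phi(x)=\Phi_b(Jx)\qquad(x\in E^\circ(A)). \tag{1.2}$$
*For every $x\in E(A)$, with suprema and infima taken in $E(B)$,*
$$\phi(x)=\sup_n\ \inf_{m>n}\ \Phi_b\big((1-\tfrac1n)Jx+\tfrac1m\big). \tag{1.3}$$
*In particular, if $\phi(\frac12)=\frac12$, then $\phi$ is the restriction of $J$.*

*Conversely, if $I_A\ne0$, then $E(A)$ has an order automorphism that fixes $\frac12$ and is not the restriction of a Jordan automorphism.*

**Theorem B.** *Let $A$ and $B$ be arbitrary, let $\phi:E(A)\to E(B)$ be an order isomorphism, and let $b=\phi(\frac12)$. There is a Jordan isomorphism $J:A\to B$ such that (1.2) holds modulo $I_B$. Thus $E(A)$ and $E(B)$ are order isomorphic if and only if $A$ and $B$ are Jordan isomorphic.*

For $c\in B_+^\circ$ and $x\in E(B)$ put
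$$\phi_c(x)=U_cU_{x^{1/2}}\big(1+U_{x^{1/2}}(c^2-1)\big)^{-1}.$$
For operators this is $c\,(x(c^2-1)+1)^{-1}xc$.

**Theorem C.** *Suppose $I_A=0$. The order isomorphisms $E(A)\to E(B)$ that send at least one point of $E^\circ(A)$ into $E^\circ(B)$ are exactly the maps $\phi_c\circ J$, where $c\in B_+^\circ$ and $J:A\to B$ is a Jordan isomorphism. The pair $(c,J)$ is unique. Every order isomorphism has this form in each of the following cases:*

1. *$B$ contains no isometric copy of $\ell^\infty$; for instance, $B$ is separable.*
2. *$B$ is a Jordan algebra of self-adjoint operators on a real or complex Hilbert space, containing the identity and all rank-one projections.*

Case 2 contains (1.1), because Jordan automorphisms of $B(H)_{sa}$ are implemented by orthogonal, unitary or antiunitary operators. Case 1 covers, for example, all noncommutative simple separable unital C\*-algebras.

**Corollary D.** *Let $f:\Omega\to\Theta$ be an order isomorphism between nonempty upper sets $\Omega\subseteq A$ and $\Theta\subseteq B$. Then $A$ and $B$ are Jordan isomorphic. If $I_A=0$, then $f(x)=U_cJx+d$, where $c\in B_+^\circ$, $d\in B$ and $J$ is a Jordan isomorphism. All order automorphisms of $A_+$ are linear if and only if $I_A=0$.*

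This answers the question in [IR]. For complex C\*-algebras with $\Omega=A$ and $\Theta=B$, the affine conclusion is due to El Khatiri [E].

Values $b\notin E^\circ(B)$ do occur in Theorem A. An example is $(x_n)\mapsto(\phi_n(x_n))$ on bounded sequences of $2\times2$ matrices. Mori [M] determined the possible values for von Neumann algebras. Outside the cases of Theorem C, I do not characterize which of them occur.

### Method and credit

We conjugate scalings and translations of the cone by $\phi$. The resulting maps are comparable with the identity, which forces them to act separately on each pure state. Noncommutativity then forces this action to be affine.

The passage from effects to the cone follows Drnovšek [D]. The smoothing in Lemma 4.2 is modelled on an argument of de Leeuw and Katznelson [dLK]. Lemma 2.1 is a form of Hervé's characterization of extreme points, and Lemma 6.2 is a version of Kaplansky's theorem [K].

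## 2. Pure states

We use the following standard facts; see [HS, AS].

**(F1)** The closed subalgebra generated by $1$ and two elements is isometrically isomorphic to a Jordan algebra of self-adjoint operators [HS, 7.2.5]. So statements about two elements can be checked with operators. In particular, $U_x$ is positive, $U_{f(x)}U_{g(x)}=U_{(fg)(x)}$, and inversion reverses the order on $A_+^\circ$. Also $\|U_{x^{1/2}}y\|=\|U_{y^{1/2}}x\|$ for $x,y\ge0$. If in addition $y$ is invertible, then $x\le y^{-1}\iff U_{x^{1/2}}y\le1$.

**(F2)** A unital linear order isomorphism between unital JB-algebras is a Jordan isomorphism (Kadison, Wright–Youngson; see [IR, §2]).

**(F3)** Pure states determine the order and the norm. An associative unital JB-algebra has the form $C(S)$, and its pure states are *characters*, that is, multiplicative states. The quotient by a closed ideal is a JB-algebra. Homomorphisms have closed range and commute with functional calculus. In particular, effects lift from quotients.

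**(F4)** A closed ideal $N$ has an increasing approximate unit $(e_i)$ in $E(A)$. It converges weak\* to a central projection $z\in A^{**}$ with $N^{**}=z\circ A^{**}$. If a pure state $\rho$ does not vanish on $N$, then $\rho(x)=\rho(z\circ x)$ for all $x$. Hence $\rho(U_xe_i)\to\rho(x^2)$. If moreover $N$ is associative, then $\rho$ factors through an associative quotient of $A$, and so is a character.

**Lemma 2.1.** *If $\rho$ is a pure state and $u,v\in A$, then*
$$\inf\{\rho(w):w\ge u,\ w\ge v\}=\max(\rho(u),\rho(v)).$$

*Proof.* By translation assume $u=0$. The left side is a sublinear function $p(v)$. Fix $v$. By Hahn–Banach there is a linear functional $\omega\le p$ with $\omega(v)=p(v)$. For $x\ge0$ we have $p(x)=\rho(x)$ and $p(-x)=0$, so $0\le\omega\le\rho$. Purity gives $\omega=\lambda\rho$ with $0\le\lambda\le1$. Thus $p(v)\le\max(0,\rho(v))$. The reverse inequality is clear. ∎

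Let $Q(A)$ be the set of pure states that are not characters. It is relatively open in the set of pure states.

**Lemma 2.2.** *Let $\rho\in Q(A)$. There are $y\in A$ and a norm-continuous curve of pure states $\sigma_t$, defined for small $|t|$, with $\sigma_0=\rho$ and*
$$\sigma_t(x)=\frac{p_x(t)}{1+t^2}\qquad(x\in A).$$
*Here each $p_x$ is a real polynomial of degree at most $2$, and $p_y(t)=2t+\rho(y^3)t^2$.*

*Proof.* If $\rho(x^2)=\rho(x)^2$ for all $x$, then $\rho$ is a character by polarization. So we can choose $y$ with $\rho(y)=0$ and $\rho(y^2)=1$. For small $|t|$, the operator
$$U_{1+ty}=\mathrm{id}+2tL_y+t^2U_y \tag{2.1}$$
is a linear order automorphism. Take $\sigma_t=(1+t^2)^{-1}\rho\circ U_{1+ty}$. ∎

Define $I_A=\bigcap_{\rho\in Q(A)}\ker\rho$.

**Lemma 2.3.**

(a) *$I_A$ is the largest associative ideal of $A$.*

(b) *The image of $v$ in $A/I_A$ is positive if and only if $\rho(v)\ge0$ for all $\rho\in Q(A)$. Also $I_{A/I_A}=0$.*

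(c) *An effect $z$ belongs to $I_A$ if and only if the supremum $w\vee x$ exists in $E(A)$ for all $w\in[0,z]$ and all $x\in E(A)$.*

*Proof.* For invertible $g$, the map $\rho\mapsto\rho\circ U_g/\rho(g^2)$ permutes the pure states and fixes each character. It therefore permutes $Q(A)$. So the closed set
$$C=\{v:\rho(v)\ge0\text{ for all }\rho\in Q(A)\}$$
is invariant under $U_g$, and so is $I_A=C\cap(-C)$.

(a) Differentiating (2.1) at $t=0$, for arbitrary $y$, shows that $I_A$ is an ideal. An associator of elements of $I_A$ is annihilated by $Q(A)$ and by all characters, so it is zero. By (F4), every member of $Q(A)$ vanishes on the closure of any associative ideal.

(b) If $v\in C$, then $-v_-^3=\lim_{\varepsilon\downarrow0}U_{v_-+\varepsilon}v\in C$. Hence $v_-^3\in I_A$, and so $v_-\in I_A$. Thus $C=A_++I_A$, which is the first claim. The members of $Q(A)$ induce members of $Q(A/I_A)$ that separate points, which gives the second.

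(c) Let $z\in I_A$, $w\in[0,z]$ and $x\in E(A)$. Then $w\in I_A$, and passing to the quotient shows that $(w-x)_+\in I_A$. Consequently
$$\rho\big(x+(w-x)_+\big)=\max(\rho(x),\rho(w))$$
both for characters and for $\rho\in Q(A)$. So $x+(w-x)_+$ is the required supremum.

Conversely, assume that the suprema exist and that $\rho(z)>0$ for some $\rho\in Q(A)$. The map $x\mapsto x(1-x)^{-1}$ is an order isomorphism from the lower set $\{x\in E(A):\|x\|<1\}$ onto the directed set $A_+$. Let $W$ be the image of $z/2$. Then $\rho(W)>0$, and $W\vee X$ exists in $A_+$ for every $X\in A_+$. With $y$ and $\sigma_t$ from Lemma 2.2, Lemma 2.1 gives
$$\sigma_t(W\vee X)=\max(\sigma_t(W),\sigma_t(X)).$$
Take $X=\rho(W)1+\varepsilon y$. Choose $\varepsilon$ so that $X\ge0$ and the two functions on the right have different derivatives at $t=0$. They have equal values there, so their maximum is not differentiable at $0$. This contradicts Lemma 2.2. ∎

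By (c), an order isomorphism $E(A)\to E(B)$ maps $I_A\cap E(A)$ onto $I_B\cap E(B)$. In particular, $I_A=0$ then implies $I_B=0$.

## 3. The extended cone

For $r\in A_+$ and $h\in A$ with $1+U_{r^{1/2}}h\in A_+^\circ$, put
$$R(r,h)=U_{r^{1/2}}\big(1+U_{r^{1/2}}h\big)^{-1}.$$
This is defined, in particular, when $r\in E(A)$ and $1+h\in A_+^\circ$. It is jointly continuous, and it equals $(r^{-1}+h)^{-1}$ when $r$ is invertible. From (F1) and $(1+u)^{-1}=1-u+u(1+u)^{-1}u$ we get
$$R(r,h)=r-U_rh+U_rU_hR(r,h). \tag{3.1}$$

Let $\widehat A=\{\hat x:x\in E(A)\}$ be a copy of $E(A)$, with the same order and topology. When $\|x\|<1$, identify $\hat x$ with $x(1-x)^{-1}\in A_+$. Then $A_+$, with its usual order and topology, is a lower set in $\widehat A$. Note that an effect $x$ is itself an element of $A_+\subseteq\widehat A$, in general different from $\hat x$.

Put $m_\lambda(u)=\lambda u/(1-u+\lambda u)$. For $\lambda>0$ and $k\in A_+$ define
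$$\lambda\hat x=\widehat{m_\lambda(x)},\qquad \hat x+k=k+\hat x=\big(1-R(1-x,k)\big)^{\wedge},\qquad \hat x^{-1}=\widehat{1-x}.$$
These are the continuous extensions of the usual operations on $A_+^\circ$, and addition is jointly continuous.

The approximation $x\mapsto(1-2\varepsilon)x+\varepsilon$ preserves order and moves $\widehat A$ into $A_+^\circ$. Hence the usual identities, and the monotonicity properties of these operations, extend to $\widehat A$ by continuity.

**Lemma 3.1.**

(a) *Each element of $\widehat A$ is the supremum of the elements of $A_+$ below it.*

(b) *If $X,Z\in\widehat A$ and $k\in A_+$ satisfy $X\le Z$ and $k\le Z$, then $(1-\delta)X+\delta k\le Z$ for $0<\delta<1$.*

(c) *The map $X\mapsto\lambda X$ is an order automorphism of $\widehat A$. The map $X\mapsto X+k$ is an order isomorphism of $\widehat A$ onto $\{Y:Y\ge k\}$, so it preserves suprema of nonempty sets.*

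*Proof.* For (a), use $(1-\frac1n)x\uparrow x$. Part (b) and the statement on scaling follow by the approximation above.

For translation, consider $r\mapsto R(r,k)$ on $[0,1]$ and $r\mapsto R(r,-k)$ on $[0,(1+k)^{-1}]$. The second map is defined because
$$\|U_{r^{1/2}}k\|=\|U_{k^{1/2}}r\|\le\|k(1+k)^{-1}\|<1.$$
They are mutually inverse increasing maps between the invertible elements of these two intervals. By continuity, the same holds for the whole intervals. ∎

For $X\in A_+^\circ$ and $Y\in\widehat A$, define the parallel sum $X:Y=Y:X=(X^{-1}+Y^{-1})^{-1}$. By continuity from the case $y\in E^\circ(A)$,
$$X:\hat y=R(y,X^{-1}-1)\in A_+,\qquad\text{and in particular}\qquad 1:\hat y=y. \tag{3.2}$$

Finally, let $b,x\in E^\circ(B)$ and $c=\hat b^{1/2}$. Both $\Phi_b(x)^{-1}-1$ and $\phi_c(x)^{-1}-1$ equal $U_{c^{-1}}(x^{-1}-1)$. Therefore
$$\widehat{\Phi_b(x)}=\widehat{\phi_c(x)}=U_c\hat x. \tag{3.3}$$
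It follows, first for $b\in E^\circ(B)$ and then by continuity for all $b\in E(B)$, that
$$1-\Phi_b(1-x)=\Phi_{1-b}(x). \tag{3.4}$$

## 4. Automatic additivity

**Lemma 4.1.** *Let $\tau:A_+\to\widehat A$ preserve order in both directions and satisfy $\tau Z\ge Z$ for all $Z$. Let $\rho$ be a pure state, and suppose that $X,Y,\tau X,\tau Y\in A_+$. If $\rho(X)<\rho(Y)$, then $\rho(\tau X)\le\rho(\tau Y)$.*

*Proof.* Suppose $\rho(\tau Y)<\rho(\tau X)$. Choose $\delta\in(0,1)$ so that
$$V=\delta^{-1}\big(\tau Y-(1-\delta)\tau X\big)$$
has $\rho(V)<0$. By Lemma 2.1 there is $Z$ with $Z\ge X$, $Z\ge V$ and $\rho(Z)<\rho(Y)$. Both $\tau X$ and $Z$ lie below $\tau Z$. Lemma 3.1(b) gives
$$\tau Z\ge(1-\delta)\tau X+\delta Z\ge\tau Y.$$
Hence $Z\ge Y$, a contradiction. ∎

**Lemma 4.2.** *Let $\rho\in Q(A)$ and let $\theta:A_+\to A$ be a map. Suppose that every pure state $\sigma$ in some norm neighbourhood of $\rho$ satisfies*
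$$\sigma(X)<\sigma(Y)\ \Longrightarrow\ \sigma(\theta X)\le\sigma(\theta Y)\qquad(X,Y\in A_+). \tag{4.1}$$
*Then there are $\alpha,\beta\in\mathbb R$ such that $\rho(\theta X)=\alpha\rho(X)+\beta$ whenever $\rho(X)>0$.*

*Proof.* Take $y$ and $\sigma_t$ from Lemma 2.2, on an interval around $0$ on which (4.1) holds. Let $\mathcal V$ be the space of functions $p(t)/(1+t^2)$ on this interval, where $p$ is a polynomial of degree at most $2$. By Lagrange interpolation, membership in $\mathcal V$ is expressed by linear relations, each involving four values of the function. So it is preserved by pointwise integration and differentiation with respect to a parameter.

The function $f_t(s)=\sigma_t(\theta(s1))$ is nondecreasing on $(0,\infty)$. Comparing $X$ with scalars in (4.1) shows that
$$\sigma_t(\theta X)=f_t(\sigma_t(X)) \tag{4.2}$$
whenever $\sigma_t(X)>0$ is a continuity point of $f_t$.

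Fix $\eta\in C_c^\infty(0,\infty)$. For small $|\varepsilon|$ put
$$G(\varepsilon,t)=\int\eta(s)\,\sigma_t\big(\theta(s1+\varepsilon y)\big)\,ds.$$
The second factor is monotone in $s$, so the integral exists, and $G(\varepsilon,\cdot)\in\mathcal V$. Since $f_t$ has only countably many discontinuities, (4.2) gives
$$G(\varepsilon,t)=\int\eta\big(s-\varepsilon\sigma_t(y)\big)f_t(s)\,ds.$$
Differentiate twice at $\varepsilon=0$. This shows that $\sigma_t(y)^2\kappa(t)$ belongs to $\mathcal V$, where $\kappa(t)=\int\eta''(s)f_t(s)\,ds$.

The function $\kappa$ also belongs to $\mathcal V$, say $\kappa=p/(1+t^2)$. Thus $(1+t^2)^2$ divides $p_y^2\,p$. The nonzero polynomial $p_y$ has only real roots, so $(1+t^2)^2$ divides $p$. As $\deg p\le2$, we get $p=0$.

Hence $\int\eta''f_0=0$ for all $\eta$. So $f_0$ agrees almost everywhere with an affine function. Being monotone, it agrees with that function everywhere. Now apply (4.2) with $t=0$. ∎

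**Proposition 4.3.** *Suppose $I_A=0$ and $I_B=0$. Every order isomorphism $F:\widehat A\to\widehat B$ satisfies*
$$F(\lambda X)=\lambda FX\qquad(X\in\widehat A,\ \lambda>0), \tag{4.3}$$
$$F(X+Y)=FX+FY\qquad(X\in A_+,\ Y\in\widehat A,\ FY\in B_+). \tag{4.4}$$
*Likewise, every order isomorphism $A_+\to B_+$ is additive and positively homogeneous.*

*Proof.* Put $D=A_+\cap F^{-1}(B_+)$, a lower set. Applying Lemma 3.1(a) first in $\widehat A$ and then in $\widehat B$ shows that every element of $\widehat A$ is the supremum of the elements of $D$ below it.

*Step 1.* The map $\psi X=F^{-1}(\frac12FX)$ is an order automorphism of $\widehat A$ with $\psi X\le X$. Let $X,Y\in A_+$ and let $\sigma$ be pure. By Lemma 4.1 applied to $\psi^{-1}$, the inequality $\sigma(\psi Y)<\sigma(\psi X)$ implies $\sigma(Y)\le\sigma(X)$. So $\psi$ satisfies (4.1). Lemma 4.2 and $0\le\psi X\le X$ now give
$$\rho(\psi X)=\rho(\psi1)\,\rho(X)\qquad(X\in A_+,\ \rho\in Q(A)). \tag{4.5}$$

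*Step 2.* Fix $W\in D$ and put
$$\tau X=F^{-1}\big(FX+\tfrac12FW\big),\qquad \theta X=\tau\psi X=F^{-1}\big(\tfrac12FX+\tfrac12FW\big).$$
For $X\in A_+$ we have $\theta X\ge\psi X$ and $\theta X\ge\psi W$. Lemma 3.1(b) gives $\theta X\le X+W$, so $\theta X\in A_+$. We claim that
$$\theta X\ge\psi X+\psi W\qquad(X\in A_+). \tag{4.6}$$

By Lemma 2.3(b), it suffices to evaluate at $\rho\in Q(A)$. The case $\rho(\psi X)=0$ is clear. So assume $\rho(\psi1)>0$ and $\rho(X)>0$.

Every pure state $\sigma$ near $\rho$ lies in $Q(A)$ and has $\sigma(\psi1)>0$. By (4.5), $\psi$ preserves strict inequalities between values of $\sigma$. Lemma 4.1 applied to $\tau$ then shows that $\theta=\tau\psi$ satisfies (4.1).

Let $\alpha,\beta$ be given by Lemma 4.2. For all $s>0$,
$$\alpha s+\beta=\rho(\theta(s1))\ge\max\big(s\rho(\psi1),\,\rho(\psi W)\big).$$
Thus $\alpha\ge\rho(\psi1)$ and $\beta\ge\rho(\psi W)$. This proves (4.6).

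*Step 3.* Since $\theta W=W$, taking $X=W$ in (4.6) gives $\psi W\le\frac12W$. That is, $\frac12FW\le F(\frac12W)$. The same statement for $F^{-1}$ at the point $FW$ is the reverse inequality. So equality holds on $D$. Taking suprema gives $F(\frac12X)=\frac12FX$ for all $X\in\widehat A$. Now (4.6) becomes
$$F(X+W)\le FX+FW\qquad(X\in A_+,\ W\in D).$$

Let $X\in A_+$ and $FY\in B_+$. Take the supremum over all $W\in D$ below $Y$, using Lemma 3.1(c). This gives $F(X+Y)\le FX+FY$. Apply this conclusion to $F^{-1}$, with $FY$ and $FX$ in place of $X$ and $Y$. We obtain the reverse inequality, and (4.4) follows.

In particular, $D$ is closed under addition, and $F$ is additive and increasing on $D$. Hence $F$ is positively homogeneous on $D$. Taking suprema gives (4.3).

For an order isomorphism $A_+\to B_+$, the same proof applies with $A_+,B_+$ in place of $\widehat A,\widehat B$ and with $D=A_+$. ∎

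## 5. Proof of Theorem A

Assume $I_A=0$. Then $I_B=0$ by Lemma 2.3(c). Put
$$F\hat x=\widehat{\phi(x)},\qquad a=\phi^{-1}(\tfrac12),\qquad \phi^\perp(x)=1-\phi(1-x).$$
Then $F1=\hat b$ and $F\hat a=1$. By (4.3), $\phi\circ m_\lambda=m_\lambda\circ\phi$.

The order isomorphism $\phi^\perp$ corresponds to $X\mapsto F(X^{-1})^{-1}$. Applying (4.4) to it gives
$$F(X:Y)=FX:FY\qquad(X\in A_+^\circ,\ FY\in B_+^\circ). \tag{5.1}$$

### Step 1. A linear map

By (3.2) and (5.1),
$$Fa=F(1:\hat a)=\hat b:1=b.$$
Let $V_a=\bigcup_{\lambda>0}[-\lambda a,\lambda a]$, with norm $\|v\|_a=\inf\{\lambda>0:-\lambda a\le v\le\lambda a\}$. Define $V_b$ in the same way.

By Proposition 4.3, $F$ maps $V_a\cap A_+$ additively and homogeneously onto $V_b\cap B_+$. This restriction extends to a linear order isomorphism
$$M:V_a\to V_b,\qquad Ma=b,$$
which is isometric for these norms. Taking $X=\hat x$ and $Y=\hat a$ in (5.1), and using (3.2), gives
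$$\phi(x)=M\,R(a,x^{-1}-2)\qquad(x\in E^\circ(A)). \tag{5.2}$$

### Step 2. The map $U_{b^{1/2}}$ preserves order in both directions

The elements $n:\hat a=(\hat a^{-1}+\frac1n)^{-1}$ increase and converge to $\hat a$, so their supremum is $\hat a$. Also $F(n:\hat a)=n\hat b:1=m_n(b)$. Hence the elements $m_n(b)\in B_+$ have supremum $1$ in $\widehat B$.

Suppose $U_{b^{1/2}}y\le0$. We may assume $\|y\|<1$. Since $m_n(b)^{1/2}$ is $b^{1/2}$ times a continuous function of $b$,
$$U_{m_n(b)^{1/2}}(1+y)\le m_n(b)\le1.$$
By (F1), $m_n(b)\le(1+y)^{-1}$ for all $n$. So $1\le(1+y)^{-1}$, and $y\le0$.

Applying this to $\phi^{-1}$ and $\phi^\perp$ gives the same property for $U_{a^{1/2}}$ and $U_{(1-b)^{1/2}}$. In particular, all three maps are injective.

### Step 3. An intertwining identity

Put $a'=1-a$. For $f\in C[0,1]$, the operator $U_{f(a')}$ maps $V_a$ into itself with norm at most $\|f\|_\infty^2$. By polarization, it depends continuously on $f$. We claim that
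$$MU_{f(a')}=U_{f(b)}M\quad\text{on }V_a. \tag{5.3}$$

Fix $t>0$ and $W\in V_a\cap A_+$. For $\varepsilon\ge0$ put $Y_\varepsilon=t^{-1}\hat a+\varepsilon W$. Proposition 4.3 gives $FY_\varepsilon=t^{-1}+\varepsilon MW$. By (5.1),
$$F(1:Y_\varepsilon)=\hat b:(t^{-1}+\varepsilon MW). \tag{5.4}$$

Let $r=1-m_{1/t}(a)=m_t(a')$. By (3.2) and (3.1),
$$1:Y_\varepsilon=1-R(r,\varepsilon W)=m_{1/t}(a)+\varepsilon U_rW-\varepsilon^2U_rU_WR(r,\varepsilon W).$$
Here
$$0\le U_rU_WR(r,\varepsilon W)\le U_r(W^2)\le\|W\|\,\|W\|_a\,a.$$
So all three terms lie in $V_a$, and the last is $O(\varepsilon^2)$ in the norm of $V_a$.

Again by (3.2) and (3.1), the right side of (5.4) equals
$$t^{-1}R\big(m_t(b),(1+\varepsilon tMW)^{-1}-1\big)=t^{-1}m_t(b)+\varepsilon U_{m_t(b)}MW+O(\varepsilon^2)$$
in the norm of $B$. Comparing first-order terms proves (5.3) for $f=m_t$. The case $t=1$ is $MU_{a'}=U_bM$.

Put $g_t(u)=1+(t-1)u$, so that $m_t(u)g_t(u)=tu$. Then
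$$U_{m_t(b)}MU_{g_t(a')}=t^2MU_{a'}=t^2U_bM=U_{m_t(b)}U_{g_t(b)}M.$$
The map $U_{m_t(b)}$ is injective by Step 2, so (5.3) holds for $f=g_t$. By (2.1), $L_{a'}$ preserves $V_a$ and $ML_{a'}=L_bM$.

By (F1), $L_{x^{n+2}}=2L_xL_{x^{n+1}}-U_xL_{x^n}$. So for a polynomial $f$, the operator $U_{f(x)}$ is a polynomial in $L_x$ and $U_x$ whose coefficients do not depend on $x$. This proves (5.3) for polynomials, and then for all $f$ by continuity.

### Step 4. Surjectivity

Let $w\in V_b$ with $-\frac12b\le w\le\frac12b$. We have
$$m_2(b)-b=\frac{b(1-b)}{1+b},\qquad b-m_{1/2}(b)=\frac{b(1-b)}{2-b},$$
and both are at least $\frac12b(1-b)$. Hence
$$\phi(\tfrac13)=m_{1/2}(b)\le b+U_{(1-b)^{1/2}}w\le m_2(b)=\phi(\tfrac23).$$
So $b+U_{(1-b)^{1/2}}w=\phi(x)$ for some $x\in[\frac13,\frac23]$.

By (3.1), $R(a,x^{-1}-2)=a+U_av$ for some $v\in A$. Using (5.2), and (5.3) with $f(u)=(1-u)^{1/2}$, we get
$$U_{(1-b)^{1/2}}w=MU_{a^{1/2}}U_{a^{1/2}}v=U_{(1-b)^{1/2}}MU_{a^{1/2}}v.$$
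By Step 2, $w=MU_{a^{1/2}}v$. Therefore $U_{a^{1/2}}A=V_a$. The same argument for $\phi^{-1}$ gives $U_{b^{1/2}}B=V_b$. Thus
$$U_{a^{1/2}}:A\to V_a\quad\text{and}\quad U_{b^{1/2}}:B\to V_b\quad\text{are linear order isomorphisms.} \tag{5.5}$$

### Step 5. The formula

Define $J:A\to B$ by
$$U_{b^{1/2}}J=MU_{a^{1/2}}. \tag{5.6}$$
This is a unital linear order isomorphism, hence a Jordan isomorphism by (F2). Equation (5.2) becomes
$$\phi(x)=U_{b^{1/2}}\Big(1+U_{(Ja)^{1/2}}\big((Jx)^{-1}-2\big)\Big)^{-1}.$$
Take $x=\frac13$ and compare with $\phi(\frac13)=U_{b^{1/2}}(2-b)^{-1}$. This gives $Ja=1-b$, and (1.2) follows.

By Step 2, $\Phi_b$ is injective, so $J$ is unique. Formula (1.3) holds because $\phi$ preserves suprema and infima. Since $\Phi_{1/2}$ is the identity, $b=\frac12$ implies $\phi=J|_{E(A)}$.

### Step 6. Necessity of the hypothesis

Now let $I_A\ne0$, and choose a nonzero $z\in I_A\cap E(A)$. Let $g:\mathbb R\to\mathbb R$ be $\frac12$-Lipschitz, zero outside $(0,\frac12)$, and nonzero at $\frac14$. Put
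$$G(x)=x+z\circ g(x)\qquad(x\in A).$$
Every pure state $\rho$, whether a character or not, satisfies $\rho(z\circ g(x))=\rho(z)g(\rho(x))$. The functions $u\mapsto u+\rho(z)g(u)$ are strictly increasing, so $G$ preserves order in both directions.

The same identity shows that $x\mapsto z\circ g(x)$ is $\frac12$-Lipschitz. So $G$ is onto, by the contraction principle. It fixes $0$, $\frac12$ and $1$, but not $\frac14$. Its restrictions to $E(A)$ and to $A_+$ are therefore nonlinear order automorphisms. ∎

## 6. Proof of Theorem B

The pure states that do not vanish on $I_A$ are characters. Let $S_A$ be their weak\* closure, and let $K_A$ be their common kernel. By Stone–Weierstrass, $A/K_A=C(S_A)$. We allow zero quotients and empty $S_A$.

Every pure state vanishes on $I_A$ or on $K_A$. Hence $\|i+k\|=\max(\|i\|,\|k\|)$ for $i\in I_A$ and $k\in K_A$. So $I_A\cap K_A=0$, and $I_A+K_A$ is closed. No member of $Q(A)$ vanishes on $K_A$, because $A/K_A$ is associative.

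**Lemma 6.1.** *Let $(N,N')$ be $(I_A,K_A)$ or $(K_A,I_A)$. For $x,y\in E(A)$,*
$$x+N\le y+N\iff[0,x]\cap N'\subseteq[0,y].$$

*Proof.* Assume the left side, and let $w\in[0,x]\cap N'$. A pure state $\rho$ vanishes on $N$ or on $N'$. In either case $\rho(w)\le\rho(y)$. So $w\le y$.

Assume the right side. Take $w=U_{x^{1/2}}e_i$, where $(e_i)$ is an approximate unit of $N'$. By (F4), $\rho(x)\le\rho(y)$ for every pure $\rho$ that does not vanish on $N'$. If $N=I_A$, these states include $Q(A)$, and Lemma 2.3(b) applies. If $N=K_A$, they are dense in $S_A$. ∎

**Lemma 6.2.** *Let $S,S'$ be compact Hausdorff spaces and let $\psi:C(S,[0,1])\to C(S',[0,1])$ be an order isomorphism. There is a homeomorphism $\gamma:S\to S'$ such that, for $j=0,1$, a function $f$ equals $j$ near $s$ if and only if $\psi f$ equals $j$ near $\gamma(s)$.*

*Proof.* Call a lattice ideal $Z$ *round* if for each $f\in Z$ there are $f'\in Z$ and $g\in C(S,[0,1])$ with $f\wedge g=0$ and $f'\vee g=1$. These relations imply
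$$\operatorname{supp}f\subseteq\{g=0\}\subseteq\{g<1\}\subseteq\operatorname{int}\{f'=1\}.$$
By Urysohn's lemma, $Z_s=\{f:f=0\text{ near }s\}$ is a proper round ideal.

Let $Z$ be any proper round ideal. By compactness, the sets $\operatorname{int}\{f'=1\}$ with $f'\in Z$ do not cover $S$. If $s$ lies outside their union, then $Z\subseteq Z_s$. The ideals $Z_s$ are pairwise incomparable, so they are exactly the maximal proper round ideals.

Hence $\psi(Z_s)=Z_{\gamma(s)}$ for a bijection $\gamma$. The sets $\{s:f\in Z_s\}$ form a base of the topology, so $\gamma$ is a homeomorphism. Finally, $f=1$ near $s$ if and only if $f\vee g=1$ for some $g\in Z_s$. ∎

*Proof of Theorem B.* We know that $\phi$ maps $I_A\cap E(A)$ onto $I_B\cap E(B)$. Lemma 6.1 with $y=0$ says that an effect $x$ lies in $K_A$ exactly when $[0,x]\cap I_A=\{0\}$. So $\phi$ also maps $K_A\cap E(A)$ onto $K_B\cap E(B)$. By Lemma 6.1 again, $\phi$ induces order isomorphisms
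$$\phi_1:E(A/I_A)\to E(B/I_B),\qquad \phi_2:C(S_A,[0,1])\to C(S_B,[0,1]).$$

Theorem A applied to $\phi_1$ gives a Jordan isomorphism $J_1:A/I_A\to B/I_B$. Lemma 6.2 applied to $\phi_2$ gives a homeomorphism $\gamma$, and we put $J_2f=f\circ\gamma^{-1}$. We shall glue $J_1$ and $J_2$.

Let $\chi$ be a character of $B$ that vanishes on $I_B+K_B$. It is both a character of $B/I_B$ and a point $\gamma(s)$ of $S_B$. We claim that the character $\chi_1(x)=\chi(J_1(x+I_A))$ of $A$ equals $s$.

Replacing $\phi$ by $\phi^\perp$ changes $b$ to $1-b$. It does not change $J_1$, by (3.4) and uniqueness, and it does not change $\gamma$. So we may assume $\chi(b)>0$.

Suppose $\chi_1\ne s$, and choose $v\in A$ with $s(v)<0<\chi_1(v)$. Put
$$a=\phi^{-1}(\tfrac12),\qquad X=U_{a^{1/2}}v_+,\qquad x=X(1+X)^{-1}.$$
As a function on $S_A$, $x$ vanishes near $s$. Hence $\chi(\phi(x))=0$. On the other hand, $\hat x=X$, so (5.6) for $\phi_1$ gives
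$$\phi(x)+I_B=Y(1+Y)^{-1},\qquad Y=U_{(b+I_B)^{1/2}}J_1(v_++I_A).$$
Here $\chi(Y)=\chi(b)\chi_1(v)>0$, a contradiction. The claim follows.

Characters separate the points of the associative algebra $B/(I_B+K_B)$. So for each $x\in A$, the elements $J_1(x+I_A)$ and $J_2(x+K_A)$ have the same image in that algebra. They therefore have a common lift $Jx\in B$, which is unique because $I_B\cap K_B=0$. By uniqueness, $J$ is a Jordan homomorphism.

The same construction for $\phi^{-1}$ uses $J_1^{-1}$, by (5.6), and $J_2^{-1}$. It thus produces the inverse of $J$. Formula (1.2) for $\phi_1$ is the asserted congruence. Conversely, any Jordan isomorphism restricts to an order isomorphism of effect algebras. ∎

## 7. Proofs of Theorem C and Corollary D

*Proof of Theorem C.* The map $\phi_c(x)=U_cR(x,c^2-1)$ is continuous on $E(B)$. By (3.3), it restricts to an order automorphism of $E^\circ(B)$ with inverse $\phi_{c^{-1}}$. By continuity, it is an order automorphism of $E(B)$.

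Now let $\phi$, $b$ and $J$ be as in Theorem A. Suppose $b\in E^\circ(B)$ and put $c=\hat b^{1/2}$. By (3.3), the order isomorphisms $\phi$ and $\phi_c\circ J$ agree on $E^\circ(A)$. By (1.3), they agree everywhere. The value at $\frac12$ determines $c$, and then $J$ is determined too. It remains to prove $b\in E^\circ(B)$ under each hypothesis.

Suppose $x\in E^\circ(A)$ and $\phi(x)\in E^\circ(B)$. For large $n$ we have $m_{1/n}(\frac12)\le x\le m_n(\frac12)$. So $m_{1/n}(b)\le\phi(x)\le m_n(b)$, and both $b$ and $1-b$ are invertible.

In cases 1 and 2 it suffices to show that $b$ is invertible, since the same argument applies to $\phi^\perp$.

*Case 1.* Suppose that $0$ lies in the spectrum $\Sigma$ of $b$. It is not isolated, since otherwise $U_{b^{1/2}}$ would annihilate a nonzero spectral projection. For $f\in C_b(\Sigma\setminus\{0\})$, the function $uf(u)$ extends continuously to $\Sigma$. It defines an element of $V_b$ whose $\|\cdot\|_b$-norm is $\|f\|_\infty$.

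By (5.5), $V_b$ is isometric to $B$. So $B$ contains $C_b(\Sigma\setminus\{0\})$ isometrically. Bump functions with disjoint supports shrinking to $0$ embed $\ell^\infty$ isometrically in that space. This contradicts the hypothesis.

*Case 2.* Let $p$ be a rank-one projection. The nonzero effect $\phi(\frac12\phi^{-1}(p))$ lies below both $p$ and $b$. Hence $\lambda p\le b$ for some $\lambda>0$. By Douglas' range inclusion lemma, the range of $p$ lies in the range of $b^{1/2}$. So the self-adjoint operator $b^{1/2}$ is surjective, and therefore invertible. ∎

*Proof of Corollary D.* For $x_0\in\Omega$, the map $F(x)=f(x_0+x)-f(x_0)$ is an order isomorphism $A_+\to B_+$. Put $u=1+F^{-1}(1)$. Both $u$ and $Fu$ are invertible, so
$$U_{(Fu)^{-1/2}}\circ F\circ U_{u^{1/2}}:E(A)\to E(B)$$
is an order isomorphism. By Theorem B, $A$ and $B$ are Jordan isomorphic.

If $I_A=0$, then $I_B=0$. By Proposition 4.3, $F$ extends to a linear order isomorphism $A\to B$. Thus $f$ is affine on each set $x_0+A_+$. The intersection of any two such sets has nonempty interior, so the affine maps coincide.

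Hence $f=\Lambda+d$ for one linear order isomorphism $\Lambda$ and some $d\in B$. With $c=(\Lambda1)^{1/2}$, the map $U_{c^{-1}}\Lambda$ is a Jordan isomorphism by (F2). If $\Omega=A_+$ and $\Theta=B_+$, then $d=f(0)=0$.

If $I_A\ne0$, Step 6 of Section 5 gives a nonlinear order automorphism of $A_+$. ∎
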